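\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pfin}{\mathcal P_{\mathrm{fin}}}
\newcommand{\Psc}{\mathcal P_{\mathrm{sc}}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\odeg}{odeg}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On nearly metrizable enveloping semigroups}
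\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37B05. Secondary 46B22, 54H05, 54H15}

\keywords{almost automorphic, almost equicontinuous, enveloping
semigroup, invariant measure, $n$-sensitivity, open degree,
Rosenthal compact, scattered space, tame system}

\begin{abstract}
Let a topological group $G$ act on a compact metric space $X$.
Glasner, Megrelishvili and Uspenskij proved that the enveloping
semigroup $E(X)$ is metrizable if and only if $X$ has no sensitive
subsystem. Metrizable compacta are the compacta of open degree $1$ in
the sense of Avil\'es and Todorcevic. We prove, for every $n$, that
$E(X)$ has open degree at most $n$ if and only if $X^n$ has no
$(n+1)$-sensitive subsystem. The exponent $n$ is optimal. We also give
an equivalent condition in terms of representations on Banach spaces,
and extend the theorem to two levels beyond the finite degrees. As an
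application, for an arbitrary group $G$, a minimal system whose
enveloping semigroup has finite open degree, or maps with scattered
fibers onto a metrizable space, carries an invariant measure and is
almost automorphic.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout the paper $G$ is an arbitrary topological group, and a
{\em system} is a non-empty compact metric space $X$ with a continuous
action of $G$. A {\em subsystem} is a non-empty closed invariant
subset. The {\em enveloping semigroup} $E(X)$ consists of the
pointwise limits of nets of translations $x\mapsto gx$; we use the
same letter for $g\in G$ and for the corresponding element of $E(X)$.
The powers $X^k$, $1\le k\le\omega$, carry the diagonal action, and
$E(X^k)$ is naturally identified with $E(X)$. Compact spaces are
assumed to be Hausdorff.

For $k\ge2$, a system is {\em $k$-sensitive} \cite{Xi} if there is
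$\e>0$ such that every non-empty open set has a translate containing
$k$ points at mutual distances $\ge\e$. For $k=2$ this is ordinary
sensitivity. A system is {\em hereditarily almost equicontinuous}
(HAE) if each of its subsystems has a dense set of equicontinuity
points. A {\em proper representation} of $X$ on a Banach space $V$
consists of a strongly continuous action of $G$ on $V$ by linear
isometries and an equivariant embedding of $X$ in the dual unit ball
$B_{V^*}$, taken with the weak$^*$ topology and the dual action.

Our starting point is the following theorem. The equivalence of the
first four conditions is due to Glasner and Megrelishvili
\cite[Theorem 9.14]{GM06}. The addition of the fifth is the main
result of Glasner, Megrelishvili and Uspenskij \cite{GMU}.

\begin{theorem}[\cite{GM06,GMU}]\label{th:GMU}
For a system $X$ with metric $d$ the following are equivalent:
\begin{enumerate}
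\item $X$ is HAE;
\item no subsystem of $X$ is $2$-sensitive;
\item $X$ is separable in the metric $d_G(x,y)=\sup_{g\in G}d(gx,gy)$;
\item $X$ has a proper representation on an Asplund space;
\item $E(X)$ is metrizable.
\end{enumerate}
\end{theorem}

Later work has concentrated on the much larger class of {\em tame}
systems. By \cite[Theorem 3.2]{GM06}, either $E(X)$ contains a copy of
$\beta\N$ or it is a Rosenthal compactum, and $X$ is called tame in
the second case. Then $E(X)$ is a Fr\'echet space and consists of
Baire~1 maps \cite[Section 6.1]{GMU}. A system is tame if and only if
it has a proper representation on a separable {\em Rosenthal} Banach
space, that is, one which contains no copy of $\ell_1$ \cite{GM12}.
Between the HAE and the tame systems, Glasner and Megrelishvili
\cite{GM22} introduced the classes for which $E(X)$ is hereditarily
separable or first countable. The general problem stated there is to
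relate the topology of $E(X)$ to the dynamics of $X$.

On the topological side there is a numerical measure of
non-metrizability, due to Avil\'es and Todorcevic \cite{AT}. The
{\em open degree} $\odeg K$ of a compact space $K$ is the least $n$
for which $K$ has a countable family $\cU$ of open sets such that any
$n+1$ distinct points have respective neighborhoods
$U_0,\dots,U_n\in\cU$ with empty intersection. If there is no such
$n$, then $\odeg K=\infty$. Degree $1$ means metrizability. The at
most $n$-to-one preimages of metric compacta, studied in \cite{APT},
have degree $\le n$. By a theorem of Todorcevic \cite[Theorem 3]{T},
every hereditarily separable Rosenthal compactum is such a preimage
with $n=2$. For instance, the enveloping semigroup of a Sturmian
system has degree $2$.

We determine the open degree of $E(X)$ in dynamical terms. The method
also reaches beyond the finite degrees, so we set up the definitions
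accordingly. Let $\cP_n$ ($n\ge1$), $\Pfin$ and $\Psc$ be the classes
of compact spaces which, respectively, have at most $n$ points, are
finite, and are scattered. {\em The letter $\cP$ always denotes one of
these classes.}

Let $\cU$ be a family of open subsets of a compact space $K$. Call
$T\subset K$ {\em $\cU$-centered} if the members of $\cU$ that meet
$T$ have the finite intersection property. We say that $K$ is
{\em $\cP$-metrizable} if, for some countable $\cU$, all closed
$\cU$-centered sets belong to $\cP$. For $\cP=\cP_n$ this means that
$\odeg K\le n$. Every compact space which maps continuously onto a
metrizable one with fibers in $\cP$ is $\cP$-metrizable
(Proposition~\ref{p:basic}).

Let $Y$ be a system. Call a non-empty closed set $S\subset Y$
{\em sensitive at $y\in Y$} if, whenever $O$ is a neighborhood of $y$
and $W_1,\dots,W_k$ are open sets meeting $S$, some translate $gO$
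meets all the $W_i$. This is a pointwise variant of a notion of Ye and
Zhang \cite{YZ}. We say that $Y$ is {\em $\cP$-equicontinuous at $y$}
if all the sets sensitive at $y$ belong to $\cP$. We say that $Y$ is
{\em $\cP$-HAE} if every subsystem, regarded as a system in its own
right, is $\cP$-equicontinuous at a dense set of points.

By compactness, $Y$ is $\cP_n$-equicontinuous at $y$ if and only if
for every $\e>0$ there is a neighborhood of $y$ no translate of which
contains $n+1$ points at mutual distances $\ge\e$. This property is
called $(n+1)$-equicontinuity in \cite{GL}. In particular,
$\cP_1$-HAE is the same as HAE.

\begin{theorem}\label{th:main}
Put $m=n$ if $\cP=\cP_n$, and $m=\omega$ if $\cP$ is $\Pfin$ or
$\Psc$. For a system $X$ the following are equivalent:
\begin{enumerate}
\item $X^m$ is $\cP$-HAE;
\item every subsystem of $X^m$ is $\cP$-equicontinuous at some point;
\item $X$ has a proper representation on a separable Rosenthal Banach
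space $V$ such that the system $(G,B_{V^*})$ is $\cP$-HAE;
\item $E(X)$ is $\cP$-metrizable.
\end{enumerate}
Moreover, $\odeg E(X)\le n$ if and only if no subsystem of $X^n$ is
$(n+1)$-sensitive.
\end{theorem}

For $n=1$ we recover the equivalence of conditions (1), (2) and (5) of
Theorem~\ref{th:GMU}, which is not used in the proof. Every finite
degree is attained by a minimal $\Z$-system, and the exponent $m$
cannot be lowered. Note that condition (3), unlike the Asplund
condition, concerns the representation and not just the space $V$.

A minimal system with metrizable enveloping semigroup is
equicontinuous \cite[Theorem 6.2]{GMU}. Much of this rigidity survives
at all the higher levels. For a minimal system $X$ let
$\pi:X\to X_\eq$ be the maximal equicontinuous factor, and let
$\theta:E(X)\to E(X_\eq)$ be the induced homomorphism onto the compact
metrizable group $E(X_\eq)$. The system is {\em almost automorphic} if
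some fiber of $\pi$ is a singleton. An idempotent of $E(X)$ is
{\em minimal} if it lies in a minimal left ideal.

\begin{theorem}\label{th:min}
Let $X$ be a minimal system. If $E(X)$ is $\cP$-metrizable, then $X$
has an invariant probability measure and is almost automorphic, and
the minimal idempotents of $E(X)$ form a compact set which belongs to
$\cP$. Furthermore, the following are equivalent:
\begin{enumerate}
\item $\odeg E(X)<\infty$;
\item $E(X)$ is $\Pfin$-metrizable;
\item $X$ is almost automorphic and the number $k$ of minimal
idempotents of $E(X)$ is finite;
\item $\theta:E(X)\to E(X_\eq)$ is finite-to-one.
\end{enumerate}
When these conditions hold, $k\le\odeg E(X)\le k^k$.
\end{theorem}

The closest earlier result is Glasner's theorem \cite{G18} that a tame
minimal system {\em with an invariant measure} is almost automorphic.
In Theorem~\ref{th:min} the measure is part of the conclusion. On the
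way we show, for every group $G$, that a minimal system is
$k$-sensitive if and only if some fiber of $\pi$ has at least $k$
points. This was known under additional hypotheses, such as
commutativity of $G$ \cite{SYZ,GL}; see also \cite{Au04,LY}.

Section~\ref{s:pre} contains some elementary facts. The implication
$(4)\Rightarrow(1)$ of Theorem~\ref{th:main} is proved in
Section~\ref{s:1}, and $(1)\Rightarrow(2)$ is trivial.
Section~\ref{s:2} gives $(2)\Rightarrow(4)$ and the last assertion of
the theorem. Condition (3) is treated in Section~\ref{s:3}.
Theorem~\ref{th:min}, its corollaries and the examples are in
Section~\ref{s:appl}.

\section{Centered sets and sensitive sets: prerequisites}\label{s:pre}

Each class $\cP$ is closed under passing to closed subspaces and to
continuous Hausdorff images. We also use two classical facts: a
compact space which is not scattered maps continuously onto $[0,1]$,
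and a compact metric space is scattered if and only if it is
countable.

\begin{proposition}\label{p:basic}
Let $K$ be a compact space.
\begin{enumerate}
\item $K$ is $\cP_n$-metrizable if and only if $\odeg K\le n$.
\item If $K$ has a continuous map onto a metrizable space with all
fibers in $\cP$, then $K$ is $\cP$-metrizable.
\item If $K$ is $\cP$-metrizable, it contains no copy of $\beta\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In both definitions we may enlarge $\cU$ so that it contains $K$
and is closed under finite intersections. Then a set
$\{x_0,\dots,x_n\}$ fails to be $\cU$-centered exactly when there are
$U_i\in\cU$ with $x_i\in U_i$ and $\bigcap U_i=\emptyset$. It remains
to note that subsets of centered sets are centered.

(2) Let $\cU$ consist of the preimages of the members of a countable
base. Every $\cU$-centered set lies in one fiber.

(3) Suppose that $\beta\N\subset K$, and let $\cU$ be a countable
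family of open sets. A diagonal argument gives an infinite
$M\subset\N$ such that for each $U\in\cU$ one of the sets $M\cap U$,
$M\setminus U$ is finite. The non-empty compact set
$T=\overline M\setminus M$ has no isolated points, so $T\notin\cP$. If
$U\in\cU$ meets $T$, then $M\cap U$ is infinite, and hence
$M\setminus U$ is finite. Thus $T$ is $\cU$-centered.
\end{proof}

\begin{proposition}\label{p:count}
If $T$ is compact and $T\notin\cP$, then there is a countable set
$D\subset T$ such that $f(T)\notin\cP$ for every continuous map $f$
from $T$ to a Hausdorff space which is one-to-one on $D$.
\end{proposition}

\begin{proof}
This is clear for $\cP_n$ and $\Pfin$. Let $\cP=\Psc$. Take a
continuous surjection $\phi:T\to[0,1]$ and a minimal closed set
$T_0\subset T$ with $\phi(T_0)=[0,1]$. Form $D\subset T_0$ by choosing
one point over each rational number in $[0,1]$. By minimality, every
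non-empty open subset of $T_0$ contains all the points of $T_0$ over
some non-degenerate interval. Hence $D$ has no isolated points. If $f$
is continuous and one-to-one on $D$, then $f(D)$ has no isolated
points either, and $f(T)$ is not scattered.
\end{proof}

For a compact metric space $(Y,d)$ we write $2^Y$ for the compact
space of non-empty closed subsets of $Y$, with the Hausdorff metric
$d_H$.

\begin{proposition}\label{p:S}
There is a $G_\delta$-set $\cS\subset2^Y$ such that a closed subset of
$Y$ fails to be in $\cP$ if and only if it contains a member of $\cS$.
\end{proposition}

\begin{proof}
For $\cP_n$ take the sets with more than $n$ points; they form an open
subset of $2^Y$. For $\Pfin$ take the intersection of these open sets.
For $\Psc$ take the non-empty perfect sets, which form a
$G_\delta$-set \cite[4.31]{Ke}.
\end{proof}

\begin{proposition}\label{p:closed}
Let $Y$ be a system. The set of pairs $(y,S)$ such that $S$ is
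sensitive at $y$ is closed in $Y\times2^Y$, and together with $(y,S)$
it contains $(hy,S)$ for every $h\in G$. In particular, if $Y$ is
minimal, a set which is sensitive at one point is sensitive at all
points.
\end{proposition}

\begin{proof}
For open sets $O,W_1,\dots,W_k$, the conditions $y\in O$ and
$S\cap W_i\ne\emptyset$ ($i\le k$) define an open subset of
$Y\times2^Y$. Hence the set of pairs for which $S$ is not sensitive at
$y$ is open. The second assertion holds because $O$ and $hO$ have the
same translates.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: Part 1}\label{s:1}

Here we pass from the topology of the enveloping semigroup to the
dynamics. A sensitive set is produced by applying one translation to
many points near $z$. We show that for a generic $z$ it can also be
produced by applying many elements of a centered set to the single
point $z$. The generic points are found by Baire's device of
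discarding countably many boundaries, as in
\cite[Proposition 2.2]{GMU}.

\begin{proposition}\label{p:generic}
Let $Z$ be a subsystem of a system $Y$, and let $\cU$ be a countable
family of open subsets of $E(Y)$. There is a dense $G_\delta$-set
$Z_0\subset Z$ with the following property: if $z\in Z_0$ and $S$ is
sensitive at $z$ in the system $Z$, then $S\subset Tz$ for some closed
$\cU$-centered set $T\subset E(Y)$.
\end{proposition}

\begin{proof}
Let $\cA$ be the countable algebra of subsets of $G$ generated by the
sets $G_U=\{g\in G:g\in U\}$, $U\in\cU$, and let $\cB$ be a countable
base of $Z$. For $C\in\cA$ and $W\in\cB$ the set
$$
H(C,W)=\bigcup_{g\in C}g^{-1}W
$$
is open in $Z$. Let $Z_0$ be the set of points of $Z$ which lie on the
boundary of none of these sets. It is a dense $G_\delta$-set.

Let $S$ be sensitive at $z\in Z_0$. Consider the sets
$$
N(O,W)=\{g\in G:gO\cap W\ne\emptyset\},
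$$
where $O$ is a neighborhood of $z$ in $Z$ and $W\in\cB$ meets $S$.
They have the finite intersection property, so they all belong to some
ultrafilter $\xi$ on $G$. Put
$$
T=\bigcap\{\overline C:C\in\xi\cap\cA\},
$$
where $\overline C$ is the closure of the image of $C$ in $E(Y)$. If
$U\in\cU$ meets $T$, then $G_U\in\xi$, because the closure of
$G\setminus G_U$ misses $U$. Hence $T$ is $\cU$-centered.

Fix $s\in S$ and $C\in\xi\cap\cA$, and let $s\in W\in\cB$. Since $C$
meets $N(O,W)$ for every $O$, the point $z$ lies in the closure of
$H(C,W)$. As $z\in Z_0$, it lies in $H(C,W)$, which means that $Cz$
meets $W$. Therefore $s\in\overline{Cz}=\overline Cz$. The compact
sets $\{p\in\overline C:pz=s\}$, $C\in\xi\cap\cA$, are thus non-empty
and directed downwards. A common point $p$ of these sets belongs to
$T$ and satisfies $pz=s$.
\end{proof}

If $T\in\cP$, then every closed subset of $Tz$ is in $\cP$. Applying
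the proposition to the powers of $X$, we obtain the implication
$(4)\Rightarrow(1)$ in the following form.

\begin{corollary}\label{c:generic}
If $E(X)$ is $\cP$-metrizable and $1\le k\le\omega$, then every
subsystem of $X^k$ is $\cP$-equicontinuous at all points of a dense
$G_\delta$-subset.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}: Part 2}\label{s:2}

For the converse we must construct open subsets of the enveloping
semigroup. If $A$ is any subset of a system $Y$ and $W\subset Y$ is
open, then
$$
U(A,W)=\{p\in E(Y):pA\cap W\ne\emptyset\}
$$
is open in $E(Y)$. We select countably many such sets by an exhaustion
argument. It is similar to the one in \cite[Proposition 2.5]{GMU}, but
takes place in a space of pairs (point, set). If the exhaustion fails,
a construction of Cantor scheme type produces a subsystem with no
points of $\cP$-equicontinuity.

\begin{proposition}\label{p:dich}
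Let $Y$ be a system, and let $\cS\subset2^Y$ be as in
Proposition~\ref{p:S}. At least one of the following holds:
\begin{enumerate}
\item[(a)] there is a countable family $\cU$ of open subsets of $E(Y)$
such that $Ty\in\cP$ for every closed $\cU$-centered set $T$ and every
$y\in Y$;
\item[(b)] there are a subsystem $Z\subset Y$ and a compact set
$\cK\subset\cS\cap2^Z$ such that for every $z\in Z$ some member of
$\cK$ is sensitive at $z$ in the system $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $\Omega=Y\times\cS$ is Polish. Let $\pr_1,\pr_2$ be its
projections, and fix a compatible complete metric $\rho$ such that
$$
\rho\big((y,S),(y',S')\big)\ge d(y,y')+d_H(S,S').
$$
Call $N\subset\Omega$ {\em thin} if there is a finite family $\cW$ of
open subsets of $Y$ such that each $S\in\pr_2N$ meets all members of
$\cW$, while no translate of $\pr_1N$ meets all members of $\cW$.

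Suppose first that $\Omega$ is the union of countably many thin sets
$N_j$, with corresponding families $\cW_j$. Put $A_j=\pr_1N_j$, and
let $\cU$ consist of the sets $U(A_j,W)$, $W\in\cW_j$. Assume that
$T$ is closed and $\cU$-centered and that $Ty\notin\cP$. Choose
$S\in\cS$ with $S\subset Ty$, and $j$ with $(y,S)\in N_j$. Each
$W\in\cW_j$ meets $Ty$, and $y\in A_j$, so $U(A_j,W)$ meets $T$. Hence
the open set $\bigcap_{W\in\cW_j}U(A_j,W)$ is non-empty, and it
contains some $g\in G$. Then $gA_j$ meets all members of $\cW_j$, a
contradiction. Thus (a) holds.

Now suppose that $\Omega$ is not a countable union of thin sets. Let
$\Omega_0$ be the union of all open sets which can be covered by
countably many thin sets. By the Lindel\"of property $\Omega_0$ itself
can be so covered. Consequently $F=\Omega\setminus\Omega_0$ is a
non-empty closed set, and no non-empty relatively open subset of $F$
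is thin.

We construct finite sets $L_0\subset L_1\subset\dots\subset F$,
starting with a singleton. Given $L_k$ and $a=(y,S)\in L_k$, cover $S$
by a finite family $\cW$ of open balls of radius $2^{-k}$ with centers
in $S$. The set
$$
\{a'=(y',S')\in F:\rho(a,a')<2^{-k},\
S'\text{ meets all members of }\cW\}
$$
is relatively open in $F$ and contains $a$, so it is not thin.
Therefore it has a finite subset $N_a$ such that, for some $g_a\in G$,
the set $g_a\pr_1N_a$ meets all members of $\cW$. Every point of $S$
is then within $2^{1-k}$ of $g_a\pr_1N_a$. Put
$L_{k+1}=L_k\cup\bigcup_{a\in L_k}N_a$.

Let $L$ be the closure of $\bigcup L_k$ in $\Omega$. Each point of $L$
is within $2^{1-k}$ of $L_k$, so $L$ is complete and totally bounded,
hence compact. Put
$$
A=\pr_1L,\qquad Z=\overline{GA},\qquad \cK=\pr_2L.
$$
Given $(y,S)\in L$ and $k$, choose $a\in L_k$ within $2^{1-k}$ of
$(y,S)$. The set $\pr_1N_a\subset A$ lies within $2^{2-k}$ of $y$, and
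every point of $S$ lies within $2^{2-k}$ of $g_a\pr_1N_a\subset Z$.
Since $k$ is arbitrary, $S\subset Z$ and $S$ is sensitive at $y$ in
$Z$.

By Proposition~\ref{p:closed} and the compactness of $\cK$, the points
of $Z$ at which some member of $\cK$ is sensitive form a closed
invariant set. It contains $A$, and so it is all of $Z$. Thus (b)
holds.
\end{proof}

We prove $(2)\Rightarrow(4)$. Apply Proposition~\ref{p:dich} to
$Y=X^m$. Condition (2) excludes (b), so we get a family $\cU$ of open
subsets of $E(X)=E(X^m)$ as in (a). Suppose that some closed
$\cU$-centered set $T$ is not in $\cP$.

If $m=\omega$, take $D\subset T$ as in Proposition~\ref{p:count}.
Using one coordinate for each pair of distinct elements of $D$, we
find $y\in X^\omega$ such that $p\mapsto py$ is one-to-one on $D$.
If $\cP=\cP_n$, let $D$ consist of $n+1$ points of $T$. Then $n$
coordinates suffice: as long as the chosen coordinates do not separate
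$D$, we can add one which increases the number of distinct values of
$p\mapsto py$ on $D$. In both cases we obtain $y\in X^m$ with
$Ty\notin\cP$, contrary to (a). Hence $E(X)$ is $\cP$-metrizable.

We turn to the last assertion of Theorem~\ref{th:main}. Let
$\cP=\cP_n$. An $(n+1)$-sensitive system has no points of
$\cP_n$-equicontinuity, so one direction follows from
Corollary~\ref{c:generic}. For the other, it is enough to exclude (b)
for $Y=X^n$ and repeat the argument just given. If (b) holds, then by
compactness of $\cK$ there is $\e>0$ such that every member of $\cK$
contains $n+1$ points at mutual distances $>3\e$. Every non-empty open
subset of $Z$ has a translate which meets the $\e$-balls around $n+1$
such points. Thus $Z$ is an $(n+1)$-sensitive subsystem of $X^n$.

\section{Proof of Theorem~\ref{th:main}: Part 3}\label{s:3}

It remains to deal with condition (3). No power of the dual ball
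appears in it because countably many linear operators can be told
apart by a single vector.

Assume (3), and put $B=B_{V^*}$. This is a compact metrizable space,
and Proposition~\ref{p:dich} gives a family $\cU$ of open subsets of
$E(B)$ satisfying (a). Suppose that a closed $\cU$-centered set $T$ is
not in $\cP$, and take $D\subset T$ as in Proposition~\ref{p:count}.
Each element of $E(B)$ is the restriction of a linear operator of norm
$\le1$ on $V^*$. The kernels of the operators $p-q$, for distinct
$p,q\in D$, are proper norm-closed subspaces. By the Baire theorem
some $\phi\in B$ lies in none of them. Then $T\phi\notin\cP$, which
contradicts (a). So $E(B)$ is $\cP$-metrizable. Since $X^m$ is
isomorphic to a subsystem of $B^m$, Corollary~\ref{c:generic}
yields~(1).

For $(4)\Rightarrow(3)$ we need a representation which does not
enlarge the enveloping semigroup. The next proposition combines known
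tools: the interpolation method of \cite{DFJP}, and the argument used
in \cite{G06} to prove K\"ohler's theorem that tame systems are
injective. Closely related statements can be found in \cite{GM13}.

\begin{proposition}\label{p:rep}
Every tame system $X$ has a proper representation on a separable
Rosenthal space $V$ such that the restriction map
$r:E(B_{V^*})\to E(X)$ is a homeomorphism.
\end{proposition}

\begin{proof}
By \cite{GM12} we may regard $X$ as a subsystem of $B_{V_0^*}$ for
some Rosenthal space $V_0$. Let $Q\subset C(X)$ consist of the
restrictions to $X$ of the vectors in the unit ball of $V_0$. The set
$Q$ is convex, symmetric and $G$-invariant, lies in the unit ball
$B_0$ of $C(X)$, and separates the points of $X$. By Rosenthal's
$\ell_1$ theorem, every sequence in $Q$ has a weakly Cauchy
subsequence.

For $k\ge1$ let $\norm\cdot_k$ be the Minkowski functional of
$2^kQ+2^{-k}B_0$. It is a $G$-invariant norm on $C(X)$, equivalent to
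the sup-norm. Put
$$
V=\Big\{f\in C(X):\norm f_V^2=\sum_{k\ge1}\norm f_k^2<\infty\Big\}.
$$
This is the diagonal subspace of the $\ell_2$-sum of the spaces
$(C(X),\norm\cdot_k)$, and so it is a separable Banach space. Finitely
supported sequences are dense in the dual of the $\ell_2$-sum. Hence
the functionals given by signed measures on $X$ are norm-dense in
$V^*$.

The group $G$ acts on $V$ by isometries. The action is strongly
continuous, because it is so for each $\norm\cdot_k$ and
$\norm{gf-f}_k\le2\norm f_k$. We have $Q\subset V$ and
$\norm f_\infty\le3\norm f_V$. Thus sending $x$ to the functional
$f\mapsto f(x)/3$ defines a proper representation of $X$ on $V$.

Let $(f_i)$ be a sequence in the unit ball of $V$. For each $k$ choose
$q_{ik}\in Q$ with $\norm{f_i-2^{k+1}q_{ik}}_\infty\le2^{1-k}$. Passing
to a subsequence, we may assume that $(q_{ik})_i$ is weakly Cauchy in
$C(X)$ for every $k$. Then $(f_i)$ is weakly Cauchy in $C(X)$, and by
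the density of measures it is weakly Cauchy in $V$. So $V$ is
Rosenthal.

Finally, let $f\in V$ and let $\mu$ be a signed measure on $X$. The
elements of $E(X)$ are Baire~1 maps, and the function
$q\mapsto\int f(qx)\,d\mu(x)$ on $E(X)$ is sequentially continuous by
dominated convergence. It is continuous, since $E(X)$ is Fr\'echet.
Therefore the equality
$$
(p\mu)(f)=\int f(r(p)x)\,d\mu(x)
$$
extends from $p\in G$ to all $p\in E(B_{V^*})$. By the density of
measures, $r(p)$ determines $p$. Thus $r$ is a continuous bijection of
compact spaces.
\end{proof}

If (4) holds, then $X$ is tame by Proposition~\ref{p:basic}(3). For
the space $V$ of Proposition~\ref{p:rep} the semigroup $E(B_{V^*})$ is
$\cP$-metrizable, and $B_{V^*}$ is $\cP$-HAE by
Corollary~\ref{c:generic}. This gives (3) and completes the proof of
Theorem~\ref{th:main}.

\section{Applications and remarks}\label{s:appl}

\subsection{Invariant measures}

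When the sensitive sets are countable, an invariant measure exists
without any amenability assumption on $G$.

\begin{theorem}\label{th:measure}
A system $Y$ which is $\Psc$-equicontinuous at every point has an
invariant probability measure.
\end{theorem}

\begin{proof}
Every affine flow on a compact convex set contains a minimal proximal
subflow \cite[Chapter III]{G76}. Let $M$ be such a subsystem of the
space of probability measures on $Y$. We show that $M$ is a singleton.

Since $M$ is proximal, the elements of a minimal left ideal of $E(M)$
are constant maps. Hence there are a net $(g_i)$ in $G$ and $\nu\in M$
such that $g_i\mu\to\nu$ for all $\mu\in M$. We may assume that the
graphs $\Gamma_i=\{(x,g_ix):x\in Y\}$ converge in $2^{Y\times Y}$ to a
set $R$.

For each $y\in Y$ the section $R^y=\{x:(x,y)\in R\}$ is non-empty, and
it is sensitive at $y$. Indeed, let $O\ni y$ be open, and let
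$W_1,\dots,W_k$ be open sets meeting $R^y$. Eventually $\Gamma_i$
meets all the sets $W_j\times O$, and then $g_i^{-1}O$ meets all the
$W_j$. It follows that every $R^y$ is countable. By the Lusin--Novikov
theorem \cite[18.10]{Ke} there are Borel maps $f_k:Y\to Y$, $k\ge1$,
with $R^y=\{f_k(y):k\ge1\}$ for all $y$. Put
$$
\lambda=\sum_{k\ge1}2^{-k}(f_k)_*\nu.
$$

We claim that every $\mu\in M$ is absolutely continuous with respect
to $\lambda$. Let $\gamma$ be a cluster point of the images of $\mu$
under the maps $x\mapsto(x,g_ix)$. Then $\gamma$ is carried by $R$ and
has marginals $\mu$ and $\nu$. For a Borel set $A$ with $\lambda(A)=0$
we get
$$
\mu(A)=\gamma\big(R\cap(A\times Y)\big)
\le\nu\Big(\bigcup_kf_k^{-1}(A)\Big)=0.
$$

Since $L^1(\lambda)$ is separable, $M$ is separable in the total
variation norm. We conclude as in the fixed point theorems of
\cite{GMfp}. Metrize $M$ by
$d(\mu,\mu')=\sum_{k\ge1}2^{-k}|\mu(\phi_k)-\mu'(\phi_k)|$, where
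$(\phi_k)$ is dense in the unit ball of $C(Y)$. Then
$d_G(\mu,\mu')\le\norm{\mu-\mu'}$, so $M$ is HAE by
Theorem~\ref{th:GMU}. Being minimal, it is equicontinuous
(Proposition~\ref{p:closed}). An equicontinuous proximal system is a
singleton.
\end{proof}

\begin{corollary}\label{c:measure}
If $E(X)$ is $\cP$-metrizable, then every subsystem of $X$ has an
invariant probability measure.
\end{corollary}

\begin{proof}
It suffices to consider minimal subsystems. They are
$\cP$-equicontinuous at every point, by Corollary~\ref{c:generic} and
Proposition~\ref{p:closed}.
\end{proof}

\subsection{Minimal systems}

Let $Y$ be a minimal system and $\pi:Y\to Y_\eq$ its maximal
equicontinuous factor. For a non-empty open set $O\subset Y$ put
$$
O'=\pi^{-1}(\Int\pi(O)).
$$
This open set is a union of fibers, each of which meets $O$. It is
non-empty: finitely many translates of some closed subset of $O$ cover
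$Y$, so the image of that subset has an interior point. The proof of
the next proposition is a well-known argument of McMahon \cite{McM}.

\begin{proposition}\label{p:McM}
Let $Y$ be a minimal system with an invariant probability measure
$\mu$. If a closed invariant set $N\subset Y^l$ contains a product
$O_1\times\dots\times O_l$ of non-empty open sets, then it contains
$O_1'\times\dots\times O_l'$.
\end{proposition}

\begin{proof}
We may assume that $l\ge2$. The product measure $\nu=\mu^{l-1}$ on
$Y^{l-1}$ is invariant and has full support. For $y\in Y$ put
$N_y=\{w\in Y^{l-1}:(y,w)\in N\}$. As $y'\to y$, the set $N_{y'}$ is
eventually contained in any given neighborhood of $N_y$, and so
$\nu(N_{y'}\setminus N_y)\to0$. The invariant function
$y\mapsto\nu(N_y)$ is therefore upper semicontinuous, and by
minimality it is constant. It follows that $y\mapsto1_{N_y}$ is a
continuous equivariant map from $Y$ to $L^1(\nu)$.

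Since $G$ acts on $L^1(\nu)$ by isometries, this map factors through
$\pi$. Thus, if $\pi(y)=\pi(y')$, the closed sets $N_y$ and $N_{y'}$
differ by a null set, and hence have the same interior. Consequently
$N\supset O_1'\times O_2\times\dots\times O_l$. Now treat the other
coordinates in turn.
\end{proof}

\begin{theorem}\label{th:fibers}
A minimal system $Y$ is $\cP$-equicontinuous at some (equivalently,
every) point if and only if all fibers of $\pi:Y\to Y_\eq$ belong to
$\cP$. In particular, $Y$ is $(n+1)$-sensitive if and only if some
fiber has more than $n$ points.
\end{theorem}

\begin{proof}
As $Y_\eq$ is equicontinuous, every sensitive set lies in a fiber.
This proves the `if' part of the first assertion.

Suppose that $Y$ is $\cP$-equicontinuous at some point, and hence at
all points. By Theorem~\ref{th:measure} it has an invariant measure.
Let $F$ be a fiber, $O$ a non-empty open set, and $W_1,\dots,W_k$ open
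sets meeting $F$. By Proposition~\ref{p:McM}, the closure $N$ of
$\bigcup_g(gO)^k$ contains $(O')^k$. Some translate of $O'$ contains
$F$, so $N\supset F^k$. Hence $W_1\times\dots\times W_k$ meets
$(gO)^k$ for some $g$. Thus $F$ is sensitive at every point, and
$F\in\cP$.

For the second assertion, note that by Proposition~\ref{p:closed} a
minimal system is $(n+1)$-sensitive exactly when it has no points of
$\cP_n$-equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
We first recall the standard description of the minimal ideal when $X$
is almost automorphic. In this case any two points of a fiber of $\pi$
are proximal. Let $I$ be a minimal left ideal of $E(X)$ and $p\in I$.
If $\pi(x)=\pi(x')$, then $(px,px')$ is a proximal pair lying in the
minimal subsystem $I(x,x')$ of $X^2$, so $px=px'$. The left ideal
$\theta(I)$ is the whole group $E(X_\eq)$. Hence the compact set
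$$
J=I\cap\theta^{-1}(e)
$$
is non-empty. If $p\in E(X)$ is constant on the fibers of $\pi$ and
$u\in J$, then $p=pu\in I$. So $I$ is exactly the set of elements
constant on the fibers, and it is the only minimal left ideal.
Moreover,
\begin{equation}\label{e:pu}
pu=p\qquad(p\in I,\ u\in J),
\end{equation}
and $J$ is the set of all minimal idempotents.

Now let $X$ be any minimal system such that $E(X)$ is
$\cP$-metrizable. It has an invariant measure by
Corollary~\ref{c:measure}. We show that it is almost automorphic. Let
$X_0$ be the set of points $x$ such that $x\in O'$ for every open
$O\ni x$. Each set $O\setminus O'$ is nowhere dense, since every
non-empty open $O_1\subset O$ meets $O_1'\subset O'$. It is enough to
let $O$ run over a countable base, so $X_0$ is residual in $X$, and
$X_0^\omega$ is residual in $X^\omega$. By Corollary~\ref{c:generic},
$X^\omega$ is $\cP$-equicontinuous at some point
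$x=(x_1,x_2,\dots)\in X_0^\omega$.

Let $F_j$ be the fiber of $\pi$ through $x_j$. If $O_j\ni x_j$ are
open, $j\le l$, then $F_j\subset O_j'$. By Proposition~\ref{p:McM},
for every $k$ the closure of
$\bigcup_g\big(g(O_1\times\dots\times O_l)\big)^k$ in $(X^l)^k$
contains $(F_1\times\dots\times F_l)^k$. Basic open subsets of
$X^\omega$ depend on finitely many coordinates, so this says that
$\prod_jF_j$ is sensitive at $x$. Hence this product is countable, and
some $F_j$ is a singleton. Thus $X$ is almost automorphic.

Next, let $y\in X^\omega$. The set $Y=Iy$ is a minimal subsystem of
$X^\omega$. By \eqref{e:pu}, each $p\in I$ maps $Jy$ to a single
point, so $Jy$ lies in a fiber of $Y\to Y_\eq$.
Corollary~\ref{c:generic} and Theorem~\ref{th:fibers} give
$Jy\in\cP$. Since every countable subset of $J$ is separated by some
$y\in X^\omega$, Proposition~\ref{p:count} shows that $J\in\cP$. This
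proves the first assertion of the theorem, the implication
$(2)\Rightarrow(3)$, and the inequality $k\le\odeg E(X)$.

Assume (3). If $q,q'\in I$ and $\theta(q)=\theta(q')$, then $q'=uq$
for some $u\in I$, because $Iq=I$; and necessarily $u\in J$. So the
fibers of $\theta|I$ have at most $k$ points. Every $x\in X$ is fixed
by some $u\in J$, since the non-empty closed subsemigroup
$\{p\in I:px=x\}$ contains an idempotent. Therefore $p\in E(X)$ is
determined by the $k$ elements $pu$, $u\in J$. All of them lie in the
fiber of $\theta|I$ over $\theta(p)$. Hence $\theta$ is at most
$k^k$-to-one, and $\odeg E(X)\le k^k$. So (3) implies (1) and (4).
Each of (1) and (4) implies (2), by Proposition~\ref{p:basic}.
\end{proof}

The systems with hereditarily separable enveloping semigroup form the
class $\mathrm{Tame}_2$ of \cite{GM22}. Whatever the acting group, its
minimal members resemble the Sturmian systems in the following sense.

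\begin{corollary}
Let $X$ be minimal and $E(X)$ hereditarily separable. Then $X$ is an
almost one-to-one and at most two-to-one extension of $X_\eq$, it has
an invariant probability measure, and $E(X)$ has at most two minimal
idempotents.
\end{corollary}

\begin{proof}
The space $\beta\N$ is not hereditarily separable, so $E(X)$ is a
Rosenthal compactum. By Todorcevic's theorem quoted in
Section~\ref{s:intro}, $\odeg E(X)\le2$. Apply Theorem~\ref{th:min},
Corollary~\ref{c:generic} and Theorem~\ref{th:fibers} with
$\cP=\cP_2$.
\end{proof}

On manifolds, and more generally on locally connected spaces, all the
levels coincide for minimal systems.

\begin{corollary}
For a minimal system on a locally connected space $X$, the semigroup
$E(X)$ is $\Psc$-metrizable if and only if it is metrizable, that is,
if and only if $X$ is equicontinuous.
\end{corollary}

\begin{proof}
Suppose that $X$ is not equicontinuous at $x$. There are connected
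closed neighborhoods $O_i$ shrinking to $x$ and $g_i\in G$ such that
the sets $g_iO_i$ converge in $2^X$ to a set $S$ with more than one
point. Then $S$ is a continuum, so $S\notin\Psc$. It is sensitive at
$x$, and hence at every point. By Corollary~\ref{c:generic}, $E(X)$ is
not $\Psc$-metrizable. Conversely, an equicontinuous system has a
metrizable enveloping semigroup.
\end{proof}

\subsection{Examples}

We show that all finite degrees occur and that the exponent in
Theorem~\ref{th:main} is optimal.

\begin{example}
Let $\Lambda$ be $\{1,\dots,n\}$ or $\{1,2,\dots\}$. Partition the
non-negative integers into infinite sets $N_r$,
$r\in\Lambda\cup\{0\}$. Let $\Z_2$ be the group of $2$-adic integers,
with valuation $v$. Choose points $a_i\in\Z_2$, $i\in\Lambda$, in
distinct cosets of $\Z$. For $z\ne a_i$ put $f_i(z)=1$ if
$v(z-a_i)\in N_i$, and $f_i(z)=0$ otherwise. Let $X$ be the closed set
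of all $(z,w)\in\Z_2\times\{0,1\}^{\Lambda\times\Z}$ such that
$$
w(i,t)=f_i(z+t)\quad\text{whenever }z+t\ne a_i.
$$
The group $\Z$ acts on $X$ by the powers of the map
$\sigma(z,w)=(z+1,w')$, where $w'(i,t)=w(i,t+1)$.

Over a given $z$ at most one coordinate $(i,t)$ is {\em free}, in the
sense that $z+t=a_i$. Over all but countably many $z$ none is. Each
$f_i$ takes both values on open sets arbitrarily close to $a_i$, so
the one-point fibers are dense in $X$. Every subsystem projects onto
$\Z_2$ and hence contains these fibers. Thus $X$ is minimal and almost
automorphic, and $X_\eq=\Z_2$.

For $c\in\Z_2$ and $r\in\Lambda\cup\{0\}$ define $p_{c,r}:X\to X$ as
follows: $p_{c,r}(z,w)$ is the point over $z+c$ whose free coordinate
$(i,t)$, if there is one, equals $1$ exactly when $i=r$. Let $(t_j)$
be a net of integers converging to $c$, with $t_j\ne c$. Passing to a
subnet, we may assume that for each $i\in\Lambda$ the statement
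$v(t_j-c)\in N_i$ is eventually true or eventually false. Then
$\sigma^{t_j}\to p_{c,r}$, where $r$ is the index for which it is
eventually true, and $r=0$ if there is none. All pairs $(c,r)$ arise
in this way. Therefore
$$
E(X)=\{\sigma^t:t\in\Z\}\cup\bigcup_{c\in\Z_2}T_c,\qquad
T_c=\{p_{c,r}:r\in\Lambda\cup\{0\}\}.
$$
The maps $p_{c,r}$ are distinct. By the first paragraph of the proof
of Theorem~\ref{th:min}, $T_0$ is the set of minimal idempotents.

Each $\sigma^t$ is isolated in $E(X)$: it is the only element under
which the two points over $a_1$ have images that differ at the
coordinate $(1,-t)$. Let $\cU$ consist of the sets $\{\sigma^t\}$,
their complements, and the $\theta$-preimages of the clopen subsets of
$\Z_2$. A $\cU$-centered set with more than one point lies in some
$T_c$.

Let $\Lambda=\{1,\dots,n\}$. Then $\odeg E(X)\le n+1$, and
Theorem~\ref{th:min} gives
$$
\odeg E(X)=n+1.
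$$
For $x\in X$ the function $r\mapsto p_{c,r}x$ is constant outside at
most one value of $r$. So, if $n\ge2$, the set $T_cy$ has at most $n$
points for every $y\in X^{n-1}$. By Proposition~\ref{p:generic} the
system $X^{n-1}$ is $\cP_n$-HAE, although $E(X)$ is not
$\cP_n$-metrizable.

If $\Lambda$ is infinite, then $\theta$ has countable fibers and there
are infinitely many minimal idempotents. In this case $E(X)$ is
$\Psc$-metrizable but not $\Pfin$-metrizable.
\end{example}

\begin{remarks}
(1) For $\Pfin$ and $\Psc$ the power $X^\omega$ in
Theorem~\ref{th:main} cannot be replaced by the collection of all
finite powers. For the Morse minimal system every fiber of $\pi$ has
two or four points. So each finite power is a finite-to-one extension
of an equicontinuous system, and hence is $\Pfin$-HAE. But the Morse
system is not almost automorphic, and by Theorem~\ref{th:min} its
enveloping semigroup is not $\Psc$-metrizable.

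(2) First countability of $E(X)$ cannot replace the hypothesis of
Theorem~\ref{th:min}. For $n\ge2$ the action of $GL(n,\R)$ on the
sphere $S^{n-1}$ is minimal and has no invariant measure, while its
enveloping semigroup is first countable by a result of Akin \cite{Ak}.
In particular, the systems with $\Psc$-metrizable enveloping semigroup
form a proper subclass of the tame systems.
\end{remarks}

\end{document}
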